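\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\mbar}{\overline{M}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{\mathbf{1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}

\title[Virasoro conjecture without semisimplicity]
{Virasoro conjecture without semisimplicity, spin curves,
and invariance of tautological equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

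\begin{document}

\begin{abstract}
We prove two statements about the Virasoro constraints of an arbitrary
conformal cohomological field theory, \emph{in all genera and without
semisimplicity}:
\begin{enumerate}
\item The constraints hold up to a differential polynomial.
\item If they hold exactly below genus $g$, then in genus $g$ they follow from
their terms of descendent degree at most $g-1$.
\end{enumerate}
The differential polynomial cannot be removed in general, and the bound $g-1$
is optimal for $L_1$. The second statement rests on the invariance, under
Virasoro operators, of the tautological equations coming from spin curves.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Two dimensional gravity and its generalizations}

The Witten--Kontsevich theorem describes the partition function of
$\psi$-classes on $\mbar_{g,n}$ in two ways: it solves the KdV hierarchy, and
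it is killed by half of the Virasoro algebra. Witten \cite{Wi} proposed to
extend the first description to $r$-spin curves. Eguchi--Hori--Xiong \cite{EHX}
and S.~Katz proposed to extend the second to Gromov--Witten theory.

Y.-P.~Lee \cite{Lee} proved both conjectures up to genus two, the second for
semisimple targets, by showing that Givental's group preserves the relevant
tautological equations. The restriction on the genus was removed by
Faber--Shadrin--Zvonkine \cite{FSZ} for spin curves and by Teleman \cite{Te}
for all conformal semisimple theories.

\subsection{Virasoro conjecture beyond the semisimple case}

Okounkov and Pandharipande \cite{OP} proved the constraints for target curves.
Proofs for complete intersections \cite{OA} and for all smooth projective
varieties \cite{AI} have recently been announced. These results concern
algebraic targets with the Hodge grading, and we do not use them.

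Lee's and Teleman's arguments are axiomatic, and the Virasoro operators $L_m$
make sense for every conformal cohomological field theory \cite{GZ}. This
includes the Gromov--Witten theory of any closed symplectic manifold. The
results we know which need neither semisimplicity nor an algebraic target stop
at genus two. The constraints hold in genus zero \cite{LT,DZ}, and X.~Liu
reduced those of genus one to $L_1$ without descendents \cite{XL1}, and those
of genus two to $L_1$ \cite{XL2}. See \cite{GZ} for the axiomatic treatment of
genus zero and one. The subject of this paper is what the axioms imply in
arbitrary genus.

\subsection{Main results}

Let $\tau$ be the partition function of a conformal theory of conformal
dimension $\delta$, in the variables $t^\alpha_d$. (The definitions are recalled
in Sections~\ref{s:1}--\ref{s:3}.) Define the \emph{anomaly}
\[
 A_m:=\tau^{-1}L_m\tau=\sum_{g\ge0}\hbar^{g-1}A_{m,g},\qquad m\ge-1 .
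\]
The constraints \emph{hold in genus $g$} if $A_{m,g}=0$ for all $m$. The
\emph{descendent degree} of $t^{\alpha_1}_{d_1}\cdots t^{\alpha_n}_{d_n}$ is
$\sum d_i$. Let $\p_x$ be the derivative in $t_0$ along the unit, and let $w$ be
the vector of two-point functions $\hbar\,\p_x\p_{t_0^\alpha}\log\tau$. A
\emph{differential polynomial} is a polynomial in $\p_xw,\p_x^2w,\ldots$ whose
coefficients are power series in $w$. Its degree counts the derivatives.

\begin{main}
Consider any conformal cohomological field theory.
\begin{enumerate}
\item[(I)] There are differential polynomials $P_{m,g}$, homogeneous of degree
$2g-2$, such that for all $m\ge-1$
\[
 \Big(L_m-\sum_{g\ge1}\hbar^{g-1}P_{m,g}(w,\p_xw,\ldots)\Big)\tau=0 .
\]
\item[(II)] Let $g\ge1$, and suppose that the constraints hold below genus $g$.
If $A_{1,g}$ has no terms of descendent degree $\le g-1$, then $A_{1,g}=0$. If
$A_{2,g}$ has no such terms either, then all constraints hold in genus $g$.
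\item[(III)] Suppose that the theory is graded, with all degrees at most $1$
(so $\delta\le1$). If the constraints hold up to genus two, or up to genus three
when $\delta=1$, then they hold in all genera.
\end{enumerate}
\end{main}

In the semisimple case $P_{m,g}=0$ by \cite{Te}. One would like this to be true
in general, but it is not. The same examples show that the bounds on the degrees
in (II) and (III) cannot be improved.

\begin{theorem}\label{t:sharp}
For every $g\ge3$ there are graded theories of each of the following kinds which
satisfy the constraints below genus $g$ and have $A_{1,g}\ne0$.
\begin{enumerate}
\item[(a)] The lowest descendent degree in $A_{1,g}$ is exactly $g-1$.
\item[(b)] All degrees lie in $[0,\delta]$, for any prescribed $1<\delta\le2$.
\end{enumerate}
\end{theorem}

For (II) we show that the first nonzero anomaly, viewed as a deformation of
$\tau$, satisfies the tautological equations which
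Pandharipande--Pixton--Zvonkine \cite{PPZ1,PPZ2} obtained from Witten's $r$-spin
class. To see this we tensor the given theory with the $r$-spin theory and let
the latter approach its non-semisimple point. Part (III) follows by counting
dimensions. For (I) we pass to Buryak's double ramification hierarchy and argue
by induction on $m$. The proofs of (I) and (II) are independent.

\begin{remark*}
Conjugating Virasoro operators by an $R$-matrix is Givental's idea \cite{G1}.
It was applied to toric bundles in \cite{CGT} and to products in \cite{Ts}. The
specialization $r=\frac12$ used below is due to \cite{PPZ2}, and was used in
\cite{KLLS} to reprove Ionel's vanishing theorem. Virasoro symmetries corrected
by differential polynomials appear, for semisimple theories, in the work of
Liu--Wang--Zhang \cite{LWZ}. The examples in Theorem~\ref{t:sharp} adapt a
construction of Pandharipande--Zvonkine \cite{PZ}.
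\end{remark*}

\section{Review of conformal theories}\label{s:1}

We use the following notation.
\begin{enumerate}
\item[(i)] $H$ is a finite dimensional complex super vector space with basis
$\{\phi_\alpha\}$ and an even nondegenerate supersymmetric pairing $(\,,\,)$.
The inverse bivector is $\eta^{-1}$.
\item[(ii)] $\Omega_{g,n}:H^{\otimes n}\to H^*(\mbar_{g,n})$ is a cohomological
field theory with flat unit $\1$ \cite{KM}, and $*$ is the product defined by
$\Omega_{0,3}$. Scalars may be extended to a commutative $\cc$-algebra, such as
a Novikov ring.
\item[(iii)] $\pi$ forgets the last marking, and $\chi:=2g-2+n$.
\item[(iv)] For $B\in\operatorname{End}H$, the notation $B_i\Omega$ means that
$B$ is applied to the $i$-th argument.
\end{enumerate}
Koszul signs are suppressed. The general results quoted below are often stated
for even $H$. They come from evaluating tautological relations and graph sums on
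$\Omega$, and hold for super spaces with the usual signs.

\begin{definition*}
The theory is \emph{conformal} if there are an even vector $E$ and an even
skew-adjoint operator $\mu$, with $\mu\1=-\frac\delta2\1$, such that
\begin{multline}\label{e:hom}
 \int_{\mbar_{g,n}}\alpha\,\Big(\sum_i\mu_i\Omega_{g,n}
   -\pi_*\Omega_{g,n+1}(\ldots,E)\Big)\\
 =\Big(3g-3+n-k-\frac\delta2\chi\Big)\int_{\mbar_{g,n}}\alpha\,\Omega_{g,n}
\end{multline}
for every tautological class $\alpha$ of codimension $k$. Put $\rho:=E*$. The
theory is \emph{graded} if $E=0$ and $\mu$ is diagonalizable with real
eigenvalues. The eigenvalues of $\mu+\frac\delta2$ are then called the
\emph{degrees}.
\end{definition*}

In Gromov--Witten theory $E=c_1$, and \eqref{e:hom} follows from the dimension
and divisor axioms. It holds for the grading by half the cohomological degree,
and for projective targets also for the Hodge grading.

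Let $t(\psi)=\sum t^\alpha_k\phi_\alpha\psi^k$ and $q_k=t_k-\delta_{k1}\1$. Set
\[
 F_g=\sum_{n:\,\chi>0}\frac1{n!}\int_{\mbar_{g,n}}
 \Omega_{g,n}(t(\psi_1),\ldots,t(\psi_n)),\quad
 F=\sum_g\hbar^gF_g,\quad \tau=e^{F/\hbar}.
\]
For any series of this shape, the Taylor coefficients
$\la y_1\psi^{d_1},\ldots,y_n\psi^{d_n}\ra_g$ of $F_g$, where $y_i\in H$, are its
\emph{correlators}. The series is \emph{tame} if they vanish for
$\sum d_i>3g-3+n$.

\section{Genus zero theory and jets}\label{s:2}

On $H$-valued series in $z$ consider the symplectic form
$\sigma(f,f')=\Res\,(f(-z),f'(z))$, where $\Res$ is the coefficient of
$z^{-1}$. The operators
\[
 \ell_0=z\p_z+\half+\mu+\rho/z,\qquad \ell_m=z^{-1}(z\ell_0)^{m+1}\quad(m\ge-1)
\]
are infinitesimally symplectic. Let $\nabla_k$ be the $H$-valued gradient in
$t_k$, and put
\begin{gather*}
 v=\p_x\nabla_0F_0,\qquad w=\p_x\nabla_0F,\qquad v_n=\p_x^nv,\qquad
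 w_n=\p_x^nw,\\
 f=\sum_{k\ge0}q_kz^k+\sum_{k\ge0}\nabla_kF\,(-z)^{-k-1},\qquad
 f^0=f|_{\hbar=0},\\
 S=\sum_{k\ge0}S_kz^{-k},\qquad S_0=1,\qquad
 S_{k+1}\phi_\alpha=\p_{t^\alpha_k}\nabla_0F_0 .
\end{gather*}
Expressions such as $Sf$ and $\sigma(f,\ell_mf)$ converge coefficientwise in
$t$. We recall the following standard facts; see \cite{G1,G2,BPS,GZ}. Here $*_v$
is the product at the point $v$ of the Frobenius manifold.
\begin{enumerate}
\item[(a)] $S$ is a function of $v$ alone, it preserves $\sigma$, and
$z\p_xS=v_1*_vS$. The function $\p_x\p_{t^\alpha_k}F_0$ of $v$ has gradient
$S_k\phi_\alpha$.
\item[(b)] $S\ell_mS^{-1}=\ell^v_m$, where $\ell_m^v$ is obtained from $\ell_m$
by replacing $\rho$ with multiplication by the Euler field at $v$.
\item[(c)] $Sf^0$ contains only positive powers of $z$, and $S\p_xf^0=\1$.
\item[(d)] $v_n=\delta_{n1}\1+t_n+O(t^2)$. For $g\ge1$, $F_g$ is a power series
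in the $v_n-\delta_{n1}\1$ with $n\le3g-2$.
\end{enumerate}

Let $\J$ be the ring of series $\sum_{g\ge0}\hbar^gh_g$ in which each $h_g$ is a
power series in finitely many of the $v_n-\delta_{n1}\1$. These variables are
independent by (d). The derivatives $\p_{t^\alpha_k}$ preserve $\J$, since
$\p_{t_k^\alpha}v=\p_xS_{k+1}\phi_\alpha$. Hence $w-v\in\hbar H\otimes\J$, and
$\J$ may equally be defined with $w$ in place of $v$. Let $\PP\subset\J$ consist
of the power series in $\hbar$ whose coefficients are differential polynomials
in $w$. We say that a vector lies in $\J$ or $\PP$ if its components do.

\begin{lemma}\label{l:int}
If $h\in\J$ and $\p_xh\in\PP$, then $h\in\PP$.
\end{lemma}

\begin{proof}
Write $h$ in the variables $w_n$ and fix a power of $\hbar$. Then $\p h/\p w_n=0$
for large $n$, and
$\p h/\p w_n=\p(\p_xh)/\p w_{n+1}-\p_x(\p h/\p w_{n+1})$. By descending
induction all partial derivatives of $h$ are differential polynomials. So is
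$h$.
\end{proof}

\begin{lemma}\label{l:jet}
The coefficients of $Sf$ lie in $\J$. Modulo any power of $\hbar$, only finitely
many negative powers of $z$ occur in $Sf$.
\end{lemma}

\begin{proof}
Write $Sf^0=\sum_{k\ge1}\bar q_kz^k$. By (a) and (c), $v_1*_v\bar q_1=-\1$ and
$v_1*_v\bar q_{k+1}=\p_x\bar q_k$. The operator $v_1*_v$ is invertible over $\J$,
so $\bar q_k\in\J$. Next, the chain rule and $S^*(-z)=S(z)^{-1}$ give
\[
 f-f^0=\sum_{n\ge0}(\p_x^{n+1}S^{-1})\,\nabla_{v_n}(F-F_0).
\]
By (a), $S\,\p_x^{n+1}(S^{-1})$ is a polynomial in $z^{-1}$ over $\J$. Now
apply (d).
\end{proof}

\section{Quantization and the anomaly}\label{s:3}

\subsection{Virasoro operators}

An infinitesimally symplectic operator $\ell$ defines the quadratic form
$h_\ell(q,p)=\half\sigma(f',\ell f')$, where
$f'=\sum q_kz^k+\sum p_k(-z)^{-k-1}$. Its quantization is
$\hat\ell=\hbar^{-1}h_\ell(q,\hbar\nabla)$, with derivatives placed on the
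right. There are unique constants $c_m$ for which $L_m=\hat\ell_m+c_m$ satisfy
$[L_a,L_b]=(a-b)L_{a+b}$ \cite{G1,GZ}. One has $c_{-1}=0$. In the graded case
$c_m=\frac14\delta_{m0}\str(\frac14-\mu^2)$, and in an eigenbasis of $\mu$
\begin{equation}\label{e:L1}
 L_1=\sum_{d,\alpha}(d+\half+\mu_\alpha)(d+\tfrac32+\mu_\alpha)\,
 q^\alpha_d\,\p_{t^\alpha_{d+1}}
 +\frac\hbar2\big((\tfrac14-\mu^2)\nabla_0,\nabla_0\big).
\end{equation}
In general
\begin{equation}\label{e:A}
 \hbar A_m=\half\sigma(f,\ell_mf)+\hbar\,(c_m+N_m),
\end{equation}
where $N_m$ is a finite linear combination of second derivatives of $F$.

\begin{remark*}
In Gromov--Witten theory $\tau$ is the ancestor potential. By
\cite[Theorems 5.1 and 8.1]{G1}, the anomaly of the descendent potential is
obtained from $A_m$ by an invertible linear substitution which replaces $t_k$ by
a combination of the $t_j$ with $j\ge k$. This preserves $\p_x$, $w$ and the
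lowest descendent degree. The Main Theorem thus holds for the descendent
potential too.
\end{remark*}

\begin{lemma}\label{l:A}
\begin{enumerate}
\item[(a)] $A_{-1}=0$, $A_0$ is a constant, and $A_{m,0}=0$.
\item[(b)] If $A_1$ and $A_2$ vanish up to genus $g$, then so do all $A_m$.
\item[(c)] $\tau+\eps L_m\tau$ is tame, where $\eps^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first two claims restate the string and dilaton equations and
\eqref{e:hom}; note that \eqref{e:hom} gives $\int\Omega_{1,1}(\1)=0$. The third
holds because $\sigma(f^0,\ell_mf^0)=\sigma(Sf^0,\ell_m^vSf^0)$, and neither
argument on the right contains negative powers of $z$.

(b) For a function $B$ we have $L_a(B\tau)=(A_aB+D_aB)\tau$, where $D_a$ is a
differential operator with no negative powers of $\hbar$. Hence
$(a-b)A_{a+b}=D_aA_b-D_bA_a$. The operators $L_{-1},L_1,L_2$ generate all $L_m$.

(c) In genus zero use (a). In positive genus, a term of $\ell_m$ which does not
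lower the power of $z$ gives a tame contribution, since $\tau$ is tame. The only
other term is $\rho^{m+1}/z$. For $\chi>0$ it contributes
$-\int\prod\psi_i^{d_i}\,\pi_*\Omega_{g,n+1}(\ldots,E^{*(m+1)})$, which is an
integral over $\mbar_{g,n}$.
\end{proof}

\subsection{The upper triangular group}\label{s:R}

Let $R(z)=1+O(z)$ be a power series with $R^*(-z)R(z)=1$. Givental's operator
$\hat R$ acts on tame series. The correlators of $\hat R\tau$ are finite sums
over stable graphs, weighted by automorphisms, with
\begin{itemize}
\item correlators of $\tau$ at the vertices, and $R^{-1}(\psi)$ on the legs;
\item $\big(\eta^{-1}-(R^{-1}(\psi')\otimes R^{-1}(\psi''))\eta^{-1}\big)
 /(\psi'+\psi'')$ on the edges;
\item any number of \emph{dilaton leaves} $\psi(\1-R^{-1}(\psi)\1)$ at each
vertex.
\end{itemize}
The same sum, with dilaton leaves pushed forward, defines a theory $R.\Omega$
whose partition function is $\hat R\tau$ \cite{PPZ1,FSZ}. The \emph{degree} of a
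term is its number of edges, plus its total $\psi$-exponent, minus its number of
dilaton leaves. We shall use the rule
\begin{equation}\label{e:conj}
 \hat\ell\,\hat R=\hat R\,\big(\widehat{R^{-1}\ell R}+\text{constant}\big)
\end{equation}
for Virasoro operators acting on tame series \cite{G1,CGT}.

\section{Invariance of tautological equations}

\subsection{Equations from spin curves}

We recall the formulas of \cite[Section 4]{PPZ2}. Let $V$ have the basis
$\zeta^0,\ldots,\zeta^{r-2}$ and the pairing
$(\zeta^a,\zeta^b)=\delta_{a+b,r-2}$. Let $W^s$ be Witten's $r$-spin class
shifted by $rs\zeta$, for $s\in\cc$. It is tautological and polynomial in $s$.
It is conformal at the level of classes, with
\[
 \mu'\zeta^a=\frac{2a-r+2}{2r}\,\zeta^a,\qquad E'=(r-1)s\zeta,\qquad\rho'=E'* .
\]
Its algebra is $\cc[\zeta]/(\zeta^{r-1}-s)$. Let $\omega$ be its degree zero
part. At $s=1$, the number $\omega_{g,n}(\zeta^{a_1},\ldots,\zeta^{a_n})$ is
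$(r-1)^g$ if $|a|:=\sum a_i\equiv g-1$ modulo $r-1$, and is zero otherwise.

For $s\ne0$ one has $W^s=R.\omega$, where
\begin{gather}
 R^{-1}(z\p_z+\mu'+\rho'/z)R=z\p_z+\rho'/z,\label{e:R}\\
 R^{-1}(z)\zeta^a=\sum_{k\ge0}\frac{B_k(r,a)}{(r(r-1)s)^k}\,\zeta^{a-k}z^k
 \qquad(0\le a\le r-2).\notag
\end{gather}
The $B_k$ are polynomials with $B_0=1$, $B_k(r,0)=B_k(r,r-1)$ and
\[
 B_k(r,a)-B_k(r,a-1)=(kr-\tfrac r2-a)B_{k-1}(r,a-1).
\]
These conditions determine them for each value $r\ne0,1$, because adding $c$ to
$B_k$ changes $B_{k+1}(r,r-1)-B_{k+1}(r,0)$ by $ckr(r-1)$. Substitution then
shows that
\begin{equation}\label{e:half}
 B_k(\half,a)=\frac{(2a+1)(2a)\cdots(2a+2-2k)}{(-8)^k\,k!}.
\end{equation}
In particular $B_k(\half,0)=0$ for $k\ge1$.

Give $\zeta$ weight $1$ and $s$ weight $r-1$. Counting weights, the degree $D$
part of the graph sum for $W^s_{g,n}(\zeta^{a_1},\ldots,\zeta^{a_n})$ is
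\begin{equation}\label{e:exp}
 s^{\,((r-2)(g-1)+|a|-rD)/(r-1)}\;\mathsf T^D_{g,n}(r,a),
\end{equation}
where the formal sum of graphs $\mathsf T^D_{g,n}(r,a)$ does not depend on $s$.

Any system of correlators on $H$ assigns a value to $\mathsf T^D_{g,n}(r,a)$:
insert vectors $y_1,\ldots,y_n$ on the legs, $\eta^{-1}$ on the edges and $\1$
on the dilaton leaves. The \emph{spin equations} say that this value is zero
whenever $n\ge1$ and the exponent in \eqref{e:exp} is negative. Every
cohomological field theory satisfies them, as $W^s$ has no pole at $s=0$. For
$r=3$ they come from Pixton's relations \cite{PPZ1}.

\subsection{Invariance under Virasoro operators}

\begin{theorem}[$L$-invariance]\label{t:inv}
Suppose that $A_{k,h}$ is constant for all $k<m$ and $h\le g$. Then the
correlators of $\tau+\eps L_m\tau$, with $\eps^2=0$, satisfy the spin equations
up to genus $g$.
\end{theorem}

For $m=1$ the hypothesis always holds, by Lemma~\ref{l:A}(a).

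\begin{proof}
Let $\tilde\Omega=\Omega\otimes W^s$, a theory on $H\otimes V$, and mark the
objects attached to it by a tilde. It is conformal, with
\[
 \tilde\mu=\mu\otimes1+1\otimes\mu',\qquad
 \tilde E=E\otimes\zeta^0+\1\otimes E' .
\]
To see this, apply \eqref{e:hom} to $\alpha$ times each homogeneous component of
$W^s$, and use the homogeneity of $W^s$ and the flatness of the two units. The
correlators of $\tilde\tau$ and the operator $\tilde\ell_m$ are polynomial in
$s$. Hence \emph{the correlators of $\tilde\tau+\eps\tilde L_m\tilde\tau$ with
$n\ge1$ are polynomial in $s$}.

Now let $s\ne0$. Let $e_i$ be the primitive idempotents of $V$, with
$\rho'e_i=u_ie_i$. The partition function of $\Omega\otimes\omega$ is
$\prod_i\tau^{(i)}$. Here the superscript $(i)$ means that we use the variables
of $H\otimes e_i$ and replace $\hbar$ by $\hbar/(e_i,e_i)$. Write $R$ also for
$1\otimes R$. The axioms for $\Omega$ give
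$\tilde\Omega=R.(\Omega\otimes\omega)$, so
$\tilde\tau=\hat R\prod\tau^{(i)}$.

By \eqref{e:R}, $R^{-1}\tilde\ell_0R$ acts on the $i$-th summand as
$\ell_0+u_i/z$. Therefore $R^{-1}\tilde\ell_mR$ acts there as
\[
 z^{-1}(z\ell_0+u_i)^{m+1}=\sum_{k=-1}^m\binom{m+1}{k+1}u_i^{m-k}\ell_k .
\]
By \eqref{e:conj}, up to a constant factor,
\[
 \tilde\tau+\eps\tilde L_m\tilde\tau=\hat R\prod_i\tau^{(i)}
 \Big(1+\eps\sum_{k=-1}^m\binom{m+1}{k+1}u_i^{m-k}A^{(i)}_k\Big).
\]
The product is tame by Lemma~\ref{l:A}(c), so the graph sum of
Section~\ref{s:R} applies. By hypothesis, the terms with $k<m$ do not affect any
correlator of genus $h\le g$ with $n\ge1$. The correlator of genus $h$ with
insertions $y_j\otimes\zeta^{a_j}$ is thus the value, on the correlators of
$\tau+\eps L_m\tau$, of the graph sum for $W^s_{h,n}$. By \eqref{e:exp} this is
a Laurent polynomial in $s$ in which different $D$ give different powers. It
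agrees with a polynomial for all $s\ne0$, so its negative powers vanish.
\end{proof}

\subsection{Reduction to descendent degree $g-1$}

\begin{proof}[Proof of the Main Theorem, (II)]
We treat $m=1$ and then $m=2$ by the same argument. In each case the hypothesis
of Theorem~\ref{t:inv} holds. Lemma~\ref{l:A}(b) then gives the remaining
constraints.

Let $D\ge g$, and suppose that $A_{m,g}$ has no terms of descendent degree less
than $D$. We show that it has none of degree $D$. Fix $n\ge1$ and
$y_1,\ldots,y_n\in H$. Let $C_d$ be the Taylor coefficient of $A_{m,g}$ with
insertions $y_i\psi^{d_i}$.

Choose integers $a_i\ge0$ with $|a|=g-1+D$, and let $r$ be large. The exponent
in \eqref{e:exp} is $g-1-D<0$. So $\mathsf T^D_{g,n}(r,a)$ has value zero on
$\tau+\eps L_m\tau$. Take the coefficient of $\eps$. As $A_{m,h}=0$ for $h<g$,
only graphs with a vertex of genus $g$ contribute. They are trees, and this
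vertex carries a coefficient of $A_{m,g}$.

Consider how the coefficient of a decorated tree depends on $r$. Each
coefficient of the edge factor is a fixed integer combination of tensors
\[
 (r(r-1))^{-k-l}\sum_{b=0}^{r-2}B_k(r,b)B_l(r,r-2-b)\,
 \zeta^{b-k}\otimes\zeta^{-1-b-l}.
\]
The congruences imposed by $\omega$ at the vertices add up to
$|a|-D\equiv g-1$, which holds. On a tree they therefore have a unique solution,
and each $b$ is congruent modulo $r-1$ to an integer $b_0$ independent of $r$.
For large $r$ we have $b=b_0$ if $b_0\ge0$, and $b=r-1+b_0$ otherwise. The
coefficient of the tree is thus an element of
$\mathbb Q[r,\frac1{r(r-1)}]$, multiplied by one factor $B_k(r,0)$ with $k\ge1$
for each dilaton leaf.

The set of decorated trees is finite and independent of $r$. So the equation is
an identity of rational functions of $r$, and we may put $r=\frac12$. All trees
with a dilaton leaf disappear. In a remaining tree with at least one edge, the
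total $\psi$-exponent at the vertex of genus $g$ is less than $D$, so this tree
contributes zero as well. By \eqref{e:half} we are left with
\begin{equation}\label{e:lead}
 \sum_{|d|=D,\ d_i\le a_i}C_d\prod_{i=1}^n
 \frac{(2a_i+1)!}{d_i!\,(2a_i+1-2d_i)!}=0 .
\end{equation}

Let $Q=\sum_{|d|=D}C_d\prod x_i^{2d_i}/d_i!$, and let $U$ be the homogeneous
part of degree $2g-2+n$ of $\prod\sinh x_i$. The left side of \eqref{e:lead} is
the coefficient of $\prod x_i^{2a_i+1}/(2a_i+1)!$ in $QU$. Every monomial of
$QU$ has this form with $|a|=g-1+D$. Hence $QU=0$. Since $g\ge1$ we have
$U\ne0$, and so $Q=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, (III)]
In a graded theory $\ell_m$ raises the power of $z$ by exactly $m$ and commutes
with $\mu$. By \eqref{e:hom}, a coefficient of $A_{m,g}$ whose insertions have
degrees $\nu_i$ vanishes unless
\begin{equation}\label{e:dim}
 \sum d_i=(3-\delta)(g-1)-m+\sum(1-\nu_i).
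\end{equation}
Let $m\le2$ and $\nu_i\le1$. The right side exceeds $g-1$ as soon as
$(2-\delta)(g-1)>2$. This holds for $g\ge3$ if $\delta<1$, and for $g\ge4$ if
$\delta=1$. Apply (II) inductively.
\end{proof}

\section{Locality of the anomaly}

\subsection{The double ramification hierarchy}

For weights $a=(a_1,\ldots,a_n)$ with sum zero, put
\[
 \theta(a)=\half\sum_ia_i^2\psi_i-\half\sum_\Delta a_\Delta^2\,\Delta,\qquad
 \Theta_g=\theta^g/g! .
\]
Here $\Delta$ runs over the separating boundary divisors of $\mbar_{g,n}$, and
$a_\Delta$ is the total weight on one side. The double ramification cycle
$\DR_g(a)$ is a tautological class of codimension $g$ and an even polynomial in
$a$ \cite{JPPZ,Sp}. It satisfies $\DR_g(0)=(-1)^g\lambda_g$ and Hain's formula
$\lambda_g\DR_g=\lambda_g\Theta_g$; see \cite{JPPZ}. It is compatible with
forgetting a marking of weight zero. On a separating divisor, $\DR_g$ and
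$\lambda_g$ restrict to the products of the corresponding classes on the two
sides, and $\theta$ restricts to the sum. On the nonseparating divisor
$\lambda_g$ vanishes.

In the next two formulas, $a_i$ for $i\ge2$ stands for $\p_x$ acting on the
$i$-th argument of $\Omega$, and $a_1=-\sum_{i\ge2}a_i$. Let
$\p_{12}=\p_{a_1}-\p_{a_2}$. For an $H$-valued function $u$, define
$G(yz^d)=0$ for $d<-1$, $G(yz^{-1})=y$, and for $d\ge0$
\[
 (y',G(yz^d))=\sum_{g,n}\frac{\hbar^g}{(n-2)!}\int_{\mbar_{g,n}}
 \lambda_g\Theta_g|_{a_2=0}\,\psi_2^d\,\Omega_{g,n}(y',y,u,\ldots,u).
\]
Define a differential operator $K$ by
\begin{multline*}
 (y',KY)=(y',\rho\,\p_xY)+\sum_{g,n}\frac{\hbar^g}{(n-2)!}
 \big[a_2(\half+\mu_1)-a_1(\half+\mu_2)+a_1a_2\p_{12}\big]\\
 \times\int_{\mbar_{g,n}}\lambda_g\Theta_g\,\Omega_{g,n}(y',Y,u,\ldots,u).
\end{multline*}

We need the strong DR/DZ equivalence. It was conjectured in \cite{Bu,BDGR}, and
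proved without semisimplicity by the combined work of Buryak--Shadrin,
Blot--Lewa\'nski--Shadrin and Blot--Sauvaget--Shadrin.

\begin{theorem}[\cite{BS,BLS1,BSS}; see also \cite{BLS2}]\label{t:drdz}
All second derivatives of $F$ lie in $\PP$. There is $u=w+O(\hbar)$ in $\PP$
such that, for all $k\ge0$,
\[
 \p_{t^\alpha_k}u=\p_xG(\phi_\alpha z^k),\qquad
 G(\phi_\alpha z^{k-1})=\frac{\delta}{\delta u}\,\p_x\p_{t^\alpha_k}F .
\]
\end{theorem}

Here $\delta/\delta u$ is the variational gradient. It follows that
$\p_{t^\alpha_k}$ preserves $\PP$, and that $\PP$ and $\J$ may be defined with
$u$ in place of $w$.

\begin{lemma}\label{l:rec}
$K\,G(yz^d)=\p_xG\big(\ell_0(yz^{d+1})\big)$ for all $y\in H$ and
$d\in\mathbb Z$.
\end{lemma}

The operator $K$ is due to Buryak--Rossi--Shadrin, who conjectured this
recursion \cite{BRS}. It is proved up to genus one in \cite{BB} and for
semisimple theories in \cite{BR}. We use it only as a tool, and give a proof in
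the generality needed in Section~\ref{s:rec}.

\subsection{Induction on $m$}

\begin{proof}[Proof of the Main Theorem, (I)]
Write $\ell_mf=\sum_{d\in\mathbb Z}T^\alpha_{m,d}\phi_\alpha z^d$, summing over
$\alpha$, and put
\[
 X_m=\sum_{d\ge0}T^\alpha_{m,d}\,\p_{t^\alpha_d},\qquad
 Y_m=\sum_{d\ge-1}T^\alpha_{m,d}\,G(\phi_\alpha z^d).
\]
The series $\p_xf-\1$ has only negative powers of $z$, and its coefficients are
second derivatives of $F$. Hence
\begin{equation}\label{e:T}
 \p_xT^\alpha_{m,d}\in\PP,\qquad \p_xT^\alpha_{m,d}=0\quad\text{for } d>m .
\end{equation}

\emph{Step 1: $Y_m\in\J$.} We have
$\p_x\p_{t_k^\alpha}(F-F_0)\in\p_x\J$. So Theorem~\ref{t:drdz} and fact (a) of
Section~\ref{s:2} give $G(yz^{k-1})=\Lambda(S_ky)$, where $\Lambda$ is the
adjoint of the linearization of $v$ as a function of the jets of $u$. This is a
differential operator over $\J$, of finite order modulo any power of $\hbar$. By
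fact (a) again, $\Lambda(S)=MS$, where $M$ is a polynomial in $z^{-1}$ over $\J$
modulo any power of $\hbar$. Thus
\[
 Y_m=\Res\,MS\ell_mf=\Res\,M\ell^v_m(Sf),
\]
which lies in $\J$ by Lemma~\ref{l:jet}.

\emph{Step 2: $X_m$ preserves $\PP$.} For $m=-1$ the string equation gives
$X_{-1}w_n=-\delta_{n0}\1$. Assume the claim for $m$. By \eqref{e:T} and
Theorem~\ref{t:drdz}, $\p_xY_m\equiv X_mu$ modulo $\PP$. So $Y_m\in\PP$ by Step~1
and Lemma~\ref{l:int}, and hence $KY_m\in\PP$. On the other hand, \eqref{e:T},
Lemma~\ref{l:rec} and $\ell_{m+1}=\ell_0z\ell_m$ give, modulo $\PP$,
\[
 KY_m\equiv\sum_dT^\alpha_{m,d}\,KG(\phi_\alpha z^d)
 =\sum_dT^\alpha_{m+1,d}\,\p_xG(\phi_\alpha z^d)=X_{m+1}u .
\]
Thus $X_{m+1}u\in\PP$. The commutator $[\p_x,X_{m+1}]$ preserves $\PP$ by
\eqref{e:T}. So $X_{m+1}\p_x^nu\in\PP$ for all $n$, which proves the claim for
$m+1$.

\emph{Step 3.} The function
$h=\half\sigma(f,\ell_mf)=\half\sigma(Sf,\ell_m^vSf)$ lies in $\J$ by
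Lemma~\ref{l:jet}. Moreover
\[
 \p_x^2h=\sigma(\p_xf,\ell_m\p_xf)+X_m(\p_x^2F)\in\PP .
\]
Applying Lemma~\ref{l:int} twice gives $h\in\PP$. By \eqref{e:A},
$\hbar A_m\in\PP$. That is, $A_m=\sum_{g\ge0}\hbar^{g-1}P_{m,g}$ for
differential polynomials $P_{m,g}$ in $w$.

Finally, the operator $\sum q^\alpha_k\p_{t^\alpha_k}+2\hbar\p_\hbar$ commutes
with $L_m$, and multiplies $\tau$ by a constant by the dilaton equation. So it
kills $A_m$ and multiplies $w_n$ by $-n$. Hence $P_{m,g}$ has degree $2g-2$, and
$P_{m,0}=0$.
\end{proof}

\subsection{Homogeneity on graphs with two vertices}\label{s:rec}

It remains to prove Lemma~\ref{l:rec}. Fix $\mbar_{g,n}$ with $n\ge2$. Let
$\Gamma$ run over the stable graphs with two vertices, joined by $p\ge1$
numbered edges and without loops. The first vertex has genus $g_1$ and markings
$I\ni1$, and the second has genus $g_2$ and markings $J\ni2$. Let
$\xi_\Gamma:\mbar_I\times\mbar_J\to\mbar_{g,n}$ be the gluing map. For
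$a_I:=\sum_{i\in I}a_i\ge0$ put
\[
 Z_\Gamma(a)=\frac1{p!}\sum_{\substack{k_1+\dots+k_p=a_I\\k_i\ge0}}
 k_1\cdots k_p\;\DR_{g_1}(a|_I,-k)\otimes\DR_{g_2}(a|_J,k).
\]
This is a polynomial in $a$ which vanishes for $a_I=0$. It is odd, by Ehrhart
reciprocity and the evenness of $\DR$. The splitting formula of
Buryak--Shadrin--Spitz--Zvonkine \cite{BSSZ} reads
\begin{equation}\label{e:split}
 (a_1\psi_1-a_2\psi_2)\DR_g(a)=\sum_\Gamma\xi_{\Gamma*}Z_\Gamma(a)
\end{equation}
when all weights except $a_1$ are negative. By polynomiality it holds for all
$a$.

Write the linear part of $Z_\Gamma$ as $(-1)^ga_I\beta_\Gamma$. The class
$\beta_\Gamma$ has bidegree $(g_1,g_2)$, and is compatible with forgetting
markings other than $1$ and $2$. The linear part of \eqref{e:split} says that
\begin{equation}\label{e:beta}
 \sum_\Gamma\xi_{\Gamma*}\beta_\Gamma=\lambda_g(\psi_1+\psi_2),\qquad
 \sum_{\Gamma:\,j\in I}\xi_{\Gamma*}\beta_\Gamma=\lambda_g\psi_2\quad(j\ge3).
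\end{equation}
The graphs with $p=1$ will be denoted by $e$. For these
$\beta_e=\lambda_{g_1}\otimes\lambda_{g_2}$, and we write $a_e=a_I$ and
$\Delta_e=\xi_{e*}1$. The branches of the node are $\bullet$ on $\mbar_I$ and
$\circ$ on $\mbar_J$. For any $\Gamma$, write
$\xi_\Gamma^*\Omega=\Omega_I\Omega_J$, and let $\mu_\bullet$ be the sum of the
operators $\mu$ at the $p$ half-edges of the first vertex.

\begin{lemma}\label{l:loop}
For every tautological class $\alpha$ on $\mbar_{g,n}$,
\[
 \sum_{\Gamma:\,p\ge2}\int\beta_\Gamma\,\xi_\Gamma^*\alpha\;
 \mu_\bullet\Omega_I\Omega_J=0 .
\]
\end{lemma}

\begin{proof}
Cut the first edge of $\Gamma$, and call the new markings $x$ and $x'$. This
identifies the graphs with $p\ge2$ with those graphs $\Gamma'$ for
$\mbar_{g-1,n+2}$ which have $x$ on the first vertex and $x'$ on the second. We
have
\[
 p\,Z_\Gamma(a)=\sum_{k=1}^{a_I}k\,Z_{\Gamma'}(a,-k,k).
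\]
The polynomial $\sum_{k=1}^Nk^j$ in $N$ has no constant term. Let $\mathsf b$ be
the linear functional which sends $k^j$ to its linear coefficient. Then
$p\beta_\Gamma=(-1)^g\,\mathsf b\big(kZ_{\Gamma'}(0,-k,k)\big)$.

Put $Z(k)=\sum_{\Gamma'}\xi_{\Gamma'*}Z_{\Gamma'}(0,-k,k)$, and let $\iota$
exchange $x$ and $x'$. Apply \eqref{e:split} on $\mbar_{g-1,n+2}$ with weights
$(0,-k,k)$. The left side is zero, and so are the terms with $x,x'$ on the same
vertex. Hence $Z(k)+\iota^*Z(-k)=0$. As $Z$ is odd, it is $\iota$-invariant.

The $p$ edges of $\Gamma$ contribute equally to $\mu_\bullet$. So the sum in the
lemma equals
\[
 (-1)^g\int_{\mbar_{g-1,n+2}}\mathsf b(kZ(k))\;\alpha\;
 \mu_x\Omega_{g-1,n+2}(\ldots,\eta^{-1}),
\]
with $\alpha$ pulled back by gluing. The first two factors are
$\iota$-invariant. The last changes sign under $\iota$, since $\mu$ is
skew-adjoint.
\end{proof}

Let $\deg_I$ multiply a tautological class on $\mbar_I\times\mbar_J$ by its
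codimension in the first factor. By the projection formula,
\[
 \D\alpha:=\sum_\Gamma\xi_{\Gamma*}\big(\beta_\Gamma\cdot
 \deg_I\xi_\Gamma^*\alpha\big)
\]
is a derivation of the tautological ring.

\begin{lemma}\label{l:ward}
If $\alpha$ is tautological of codimension $k$, then
\begin{multline*}
 \sum_e\int\xi_e^*(\lambda_g\alpha)\,\mu_\bullet\Omega_I\Omega_J
 +\int\D\alpha\;\Omega\\
 =\int\lambda_g\alpha\,\big[(k+1+\mu_2)\psi_2+\rho_2
 -(1+\mu_1)\psi_1-\rho_1\big]\Omega .
\end{multline*}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:loop}, the first sum may be extended to all $\Gamma$, with
integrand $\beta_\Gamma\xi_\Gamma^*\alpha\,\mu_\bullet\Omega_I\Omega_J$. Write
$\mathsf E\Omega=\pi_*\Omega(\ldots,E)$, and let $\mathsf E_I$ and
$\chi_I=2g_1-2+|I|+p$ refer to the first vertex. Since
$\dim\mbar_I-g_1=\chi_I-1$, equation \eqref{e:hom} on $\mbar_I$ lets us replace
$\mu_\bullet$ by
\[
 (1-\tfrac\delta2)\chi_I+\mathsf E_I-\sum_{j\in I}\mu_j-1-\deg_I ,
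\]
where $\deg_I$ acts on $\xi_\Gamma^*\alpha$. The last term gives $-\D\alpha$.
By \eqref{e:beta}, the two before it give $\lambda_g\alpha$ times
$-(1+\mu_1)\psi_1-(1+\sum_{j\ne2}\mu_j)\psi_2$.

For the first two terms, use the second equation of \eqref{e:beta} on
$\mbar_{g,n+1}$, with $j=n+1$. Its graphs are those obtained by adding $j$ to the
first vertex of some $\Gamma$, together with the divisor where $j$ meets $1$.
Also, $\psi_2-\pi^*\psi_2$ is the divisor where $j$ meets $2$. Multiplying by
$\psi_j$ and pushing forward gives
$\sum\chi_I\xi_{\Gamma*}\beta_\Gamma=\chi\lambda_g\psi_2$. Integrating instead
against $\pi^*\alpha\,\Omega(\ldots,E)$ shows that the terms $\mathsf E_I$ add up
to $\lambda_g\alpha(\psi_2\mathsf E+\rho_2-\rho_1)$.

Finally, \eqref{e:hom} for the class $\lambda_g\psi_2\alpha$ replaces
$(1-\frac\delta2)\chi+\mathsf E-\sum_j\mu_j$ by $k+2$. Adding the contributions
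gives the formula.
\end{proof}

Put $\vartheta=\p_{12}\theta=a_1\psi_1-a_2\psi_2-\sum_ea_e\Delta_e$. We have
\begin{equation}\label{e:theta}
 \lambda_g\theta^g\vartheta=0,\qquad\lambda_g\theta^{g+1}=0,\qquad
 \lambda_g\big(g\theta^{g-1}\vartheta^2+\theta^g\p_{12}\vartheta\big)=0 .
\end{equation}
The first equation is \eqref{e:split} multiplied by $\lambda_g$. It holds for
any pair of markings, so the second follows by Euler's identity. The third is the
derivative of the first.

\begin{lemma}\label{l:D}
For $a_2=0$, and with $\p_{1\bullet}=\p_{a_1}-\p_{a_\bullet}$,
\begin{multline*}
 \D\Theta_g=\lambda_g\Theta_g\Big[g\psi_2
 -\half\Big(\psi_1+\psi_2-\sum_e\Delta_e\Big)\Big]\\
 +\lambda_g\sum_ea_e\,\xi_{e*}\big(\p_{1\bullet}\Theta_{g_1}\otimes
 \Theta_{g_2}\big).
\end{multline*}
\end{lemma}

\begin{proof}
For $g=0$ both sides vanish by \eqref{e:beta}, so let $g\ge1$. By
\eqref{e:beta},
\[
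 \D\psi_1=\lambda_g(\psi_1+\psi_2)\psi_1,\qquad\D\psi_2=0,\qquad
 \D\psi_j=\lambda_g\psi_2\psi_j\quad(j\ge3).
\]
Let $\Delta$ be a separating divisor with markings on both sides. Call the side
not containing $2$ its tail, and let $h$ be the genus of the tail. The part of
$\xi_\Gamma^*\Delta$ on $\mbar_I$ is the divisor which splits off this tail, if
there is one, plus the excess term $-\psi_\bullet$ if $\Gamma$ is the graph of
$\Delta$.

On the divisor which splits off the tail, $\beta_\Gamma$ restricts to
$\lambda_h\otimes\beta_{\Gamma''}$, because $\DR$ splits and
$Z_{\Gamma''}(0)=0$. Here $\Gamma''$ runs over the graphs for the other side of
$\Delta$ which have the node on their first vertex. If $1$ lies on the tail, the
node plays the role of the marking $1$. Summing by \eqref{e:beta} gives
$\D\Delta=\lambda_g\psi_2\Delta$ if $\Delta$ does not separate $1$ from $2$, and
\[
 \D\Delta_e=\lambda_g\big[\psi_2\Delta_e+\xi_{e*}(\psi_\circ-\psi_\bullet)\big].
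\]
Therefore
\[
 \D\theta=\lambda_g\Big[\psi_2\theta+\half a_1^2\psi_1^2
 +\half\sum_ea_e^2\,\xi_{e*}(\psi_\bullet-\psi_\circ)\Big].
\]

On $\mbar_I$ put
$\vartheta_e=\p_{1\bullet}\theta=a_1\psi_1+a_e\psi_\bullet-\Sigma_e$. Here
$\Sigma_e=\sum a_{e'}\Delta_{e'}$, summed over the divisors separating $1$ from
$\bullet$. The nodes of a curve which separate $1$ from $2$ are linearly
ordered, so
\[
 \Big(\sum_ea_e\Delta_e\Big)^2=\sum_e\xi_{e*}\big(2a_e\Sigma_e
 -a_e^2(\psi_\bullet+\psi_\circ)\big).
\]
Expanding $\vartheta^2$, we find
\[
 \D\theta=\lambda_g\Big[\psi_2\theta+\half\vartheta^2
 +\sum_ea_e\,\xi_{e*}\vartheta_e\Big].
\]
Multiply by $\theta^{g-1}/(g-1)!$. The third equation of \eqref{e:theta} handles
$\vartheta^2$, as $\p_{12}\vartheta=\psi_1+\psi_2-\sum\Delta_e$. In the last sum,
the first two equations of \eqref{e:theta} kill every term of
$\xi_e^*\theta^{g-1}$ except the one of bidegree $(g_1-1,g_2)$. That term gives
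$\p_{1\bullet}\Theta_{g_1}\otimes\Theta_{g_2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rec}]
We have $\ell_0(yz^{d+1})=(d+\frac32+\mu)yz^{d+1}+\rho yz^d$. For $d<-1$ both
sides of the lemma vanish. For $d=-1$, set $a_2=0$ in the definition of $K$.

For $d\ge0$, take $\alpha=\Theta_g\psi_2^d$ with $a_2=0$ in
Lemma~\ref{l:ward}. Then $k=g+d$ and $\D\alpha=\psi_2^d\,\D\Theta_g$.
Lemma~\ref{l:D} gives
\begin{multline*}
 \int\lambda_g\Theta_g\psi_2^d\big[(\half+\mu_1)\psi_1+\rho_1\big]\Omega\\
 +\sum_e\int\big[\half+\mu_\bullet+a_e\p_{1\bullet}\big]
 (\lambda_{g_1}\Theta_{g_1}\Omega_I)\cdot
 \lambda_{g_2}\Theta_{g_2}\psi_2^d\,\Omega_J\\
 =\int\lambda_g\Theta_g\psi_2^d\big[(d+\tfrac32+\mu_2)\psi_2+\rho_2\big]\Omega .
\end{multline*}
Multiply by $-a_1$, which stands for the total derivative $\p_x$. In the first
line replace $a_1\psi_1$ by $\sum a_e\Delta_e$, using \eqref{e:theta}. Insert
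$y',y,u,\ldots,u$ and sum with the weights $\hbar^g/(n-2)!$. Since
$a_\bullet=-a_e$, the left side becomes $(y',KG(yz^d))$. The right side becomes
$(y',\p_xG(\ell_0(yz^{d+1})))$.
\end{proof}

\section{Sharpness of the bounds}

We prove Theorem~\ref{t:sharp}. Fix $g\ge3$. Let $H$ have even basis vectors
$\1,\1^*,b,b^*$ and odd basis vectors $o_1,o_1^*,o_2,o_2^*$, where the star
denotes the dual vector under the pairing. Let $\1$ be the unit, and put
$y*y'=(y,y')\1^*$ for all other basis vectors. Give $\1,o_1$ degree $0$ and
$b,o_2$ degree $\nu$, and give their duals the degrees $\delta$ and
$\delta-\nu$. This is a graded Frobenius algebra in which every polynomial in
$\mu$ has supertrace zero.

Let $\gamma$ be a symmetric class on $\mbar_{g,N}$ of codimension
$(g-1)\delta+N\nu$ whose pull-back under every gluing map is zero. Put
\[
 \Omega_{0,n}=(y_1*\cdots*y_n,\1),\qquad
 \Omega_{g,N+j}(b^{\otimes N},\1^{\otimes j})=\text{the pull-back of }\gamma .
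\]
Extend this symmetrically, and let all other values on basis vectors in positive
genus be zero.

This is a graded theory. Indeed, a product of basis vectors has a component
along $\1$ or $b$ only if it consists of units and at most one $b$. So the
gluing axiom holds on rational tails. On all other divisors in positive genus
both sides of the axiom vanish, by the assumption on $\gamma$, the isotropy of
the span of $\1$ and $b$, and $\str1=0$.

We have $F_h=0$ for $0<h<g$, and the terms of $A_{m,1}$ are multiples of
supertraces of polynomials in $\mu$. So the constraints hold below genus $g$. By
\eqref{e:L1}, every monomial of $A_{1,g}$ has $N$ insertions of $b$, and its
other insertions are units.

\begin{proof}[Proof of Theorem~\ref{t:sharp}(a)]
Take $N=1$, $\gamma=\lambda_g\lambda_{g-1}$, $\delta=3$ and $\nu=2-g$. This class
vanishes on the boundary of $\mbar_{g,1}$, and
$c:=\int_{\mbar_{g,1}}\psi^{g-1}\gamma\ne0$ \cite{GP}. The coefficient in the
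first sum of \eqref{e:L1} is $(d+1-g)(d+2-g)$ for $b$ and $d(d-1)$ for $\1$. In
particular the dilaton shift does not contribute.

By \eqref{e:dim}, a monomial with $j$ units has descendent degree $g-2+j$. For
$j=0$ it is $t^b_{g-2}$, and its coefficient is zero because of the factor
$d+2-g$. By the string and dilaton equations, the coefficient of
$t^b_0t^{\1}_{g-1}$ is
\[
 (g-1)(g-2)\int_{\mbar_{g,2}}\lambda_g\lambda_{g-1}
 \big(\psi_1\psi_2^{g-1}+\psi_2^g\big)=2g(g-1)(g-2)\,c\ne0 .
\]
The second order part of $L_1$ contributes to neither monomial, since its genus
zero factor vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(b)]
The classes $\kappa_1$, $\psi_i$ and the boundary divisors form a basis of
$H^2(\mbar_{g,N})$ \cite{AC}. Let $\gamma$ be Poincar\'e dual to the functional
which is $1$ on each $\psi_i$ and $0$ on the other basis elements. Its pull-back
under a gluing map has top degree and integral zero, so it vanishes. The
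codimension condition gives
\[
 \nu=1+\frac{(3-\delta)(g-1)-1}{N},
\]
which lies in $(1,\delta]$ for large $N$. By \eqref{e:L1}, the Taylor coefficient
of $A_{1,g}$ with insertions $b,\ldots,b$ is
$N(\half+\mu_b)(\frac32+\mu_b)$. This is nonzero, because
$\mu_b=\nu-\delta/2>0$.
\end{proof}

\end{document}
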